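\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\lin}{\mathrm{lin}}
\newcommand{\Aff}{\mathrm{Aff}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title{Generic rank of Betti map without Ax--Schanuel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a subvariety of a complex abelian scheme. A theorem of Gao computes the generic rank of the Betti map on $X$ from the modular images of $X$ in the quotient abelian schemes. We give a short proof of the full theorem which uses no Ax--Schanuel theorem, no o-minimality and no mixed Shimura data. The main step is an elementary statement about the affine symmetries of the image of a complex version of the Betti map. The other tools are classical: the Gauss--Manin connection, semisimplicity of monodromy, and the theorem of the fixed part.
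\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix an abelian scheme $\pi_S\colon\cA\to S$ of relative dimension $g$ whose base is an irreducible complex variety. Over a small open set $\Delta\subseteq S^{\mathrm{an}}$, choose a basis of the period lattices. The logarithm of a point of $\cA_\Delta=\pi_S^{-1}(\Delta)$ has $2g$ real coordinates in this basis. They define the real-analytic \textbf{Betti map}
\[
b_\Delta\colon\cA_\Delta\to\R^{2g}/\Z^{2g}.
\]
For a closed irreducible subvariety $X\subseteq\cA$ mapping onto $S$, the generic Betti rank is
\begin{equation}\label{EqRank}
r(X):=\max_{x\in X^{\mathrm{sm}}\cap\cA_\Delta}\mathrm{rank}_\R(\rd b_\Delta|_X)_x .
\end{equation}

Write $\iota\colon\cA\to\mathfrak A_g$ for the modular map to the universal abelian variety. Then $r(X)\le2\dim\iota(X)$, and each quotient of $\cA$ gives a further upper bound. The systematic study of $r(X)$ began with Andr\'e--Corvaja--Zannier \cite{ACZ}. Gao \cite{Gao} then showed that the best of these bounds is always attained. His result is one of the ingredients of the uniform bound for rational points on curves \cite{DGH}. Our \textbf{\textit{purpose}} here is to prove it by simple means.

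Let $\cA_X$ be the smallest torsion translate of an abelian subscheme that contains $X$. After a finite covering of $S$ we regard it as an abelian scheme, of relative dimension $g_X$ say. For an abelian subscheme $\cB\subseteq\cA_X$ of relative dimension $g_\cB$, consider the quotient map followed by the modular map,
\[
\cA_X\xrightarrow{\ p_\cB\ }\cA_X/\cB\xrightarrow{\ \iota_{/\cB}\ }\mathfrak A_{g_X-g_\cB}.
\]

\begin{thm}[{Gao \cite[Theorem~1.1]{Gao}}]\label{ThmMain}
Let $l$ be an integer. Then $r(X)<2l$ if and only if some abelian subscheme $\cB$ of $\cA_X\to S$ satisfies $\dim(\iota_{/\cB}\circ p_\cB)(X)<l-g_\cB$. Equivalently,
\begin{equation}\label{EqFormula}
r(X)=2\min_{\cB}\big(g_\cB+\dim(\iota_{/\cB}\circ p_\cB)(X)\big).
\end{equation}
\end{thm}

\subsection{Monodromy along a fiber}\label{SubsectionMonodromy}
The proof rests on the following statement, in which no Hodge theory appears. Let $\Aff_n$ be the group of affine automorphisms of $\C^n$, viewed as matrices of size $n+1$. A superscript $\lin$ denotes the linear part.

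Let $Y$ be a smooth irreducible quasi-projective variety with universal covering $\wt Y$. Let $\Phi\colon\wt Y\to\Aff_n$ be a holomorphic map such that $\Phi^{-1}\rd\Phi$ is a matrix of regular algebraic $1$-forms on $Y$. Then $\Phi(\delta y)=\rho(\delta)\Phi(y)$ for a homomorphism $\rho\colon\pi_1(Y)\to\Aff_n$, whose image $\Gamma_Y$ is the monodromy group. Given a regular map $u\colon Y\to\C^n$, put
\[
\beta:=\Phi u\colon\wt Y\to\C^n .
\]
We attach to these data two linear subspaces of $\C^n$:
\[
T:=\{t:\text{the translation by $t$ lies in the Zariski closure of }\Gamma_Y\},\qquad
W:=\bigcap_{y\in\wt Y}\im\rd\beta_y .
\]

\begin{thm}\label{ThmFiber}
Suppose that $\rd\beta$ has constant rank, and let $L$ be a connected component of a fiber of $\beta$. There exist a smooth irreducible quasi-projective variety $Z$ and a morphism $Z\to Y$, with a lift $\wt Z\to\wt Y$ to the universal coverings, such that:
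\begin{enumerate}
\item[(i)] the image of $\wt Z$ contains a non-empty open subset of $L$;
\item[(ii)] $(\gamma^\lin-1)T\subseteq W$ for every $\gamma$ in the monodromy group $\Gamma_Z:=\rho(\pi_1(Z))$.
\end{enumerate}
\end{thm}

We apply this to a holomorphic extension $\beta$ of the Betti map. If $r(X)<2\dim\iota(X)$, the abelian variety varies along some $L$, so $\Gamma_Z$ moves a non-zero part of its homology. Theorem~\ref{ThmFiber} places that part inside the image of the differential of the Betti map. It is the homology of an abelian subscheme, and we pass to the quotient.

\subsection{Relation with earlier work}
Gao's proof combines his mixed Ax--Schanuel theorem \cite{GaoAS}, a finiteness theorem for weakly optimal subvarieties, and quotients of mixed Shimura data. Gao--Habegger \cite{GH} rework part of it with less Shimura theory, keeping Ax--Schanuel as an input. Gao--Zhang \cite{GZ} extend \eqref{EqFormula} to normal functions. For semiabelian schemes, Nguyen-Dang \cite{ND} obtains a rank formula from weak mixed Ax--Schanuel, and Han--Luo--Yu \cite{HLY} give a short deduction from the geometric Zilber--Pink theorem of Baldi--Urbanik \cite{BU}. Every proof known to us depends on an Ax--Schanuel theorem.

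The closest earlier method is the differential proof of Ax--Schanuel by Bl\'azquez-Sanz, Casale, Freitag and Nagloo \cite{BCFN}. From it we borrow the idea of taking a Zariski closure in a frame bundle and showing that the connection form takes values there in a Lie subalgebra. The difference is that our Lie algebra is given in advance: it consists of the affine vector fields tangent to the whole image of $\beta$. It is thus independent of $L$, and visibly normalized by all of $\Gamma_Y$. For this reason we need neither differential Galois groups, nor a description of weakly special subvarieties, nor a finiteness theorem to compare different fibers.

Several other ideas are also borrowed. Detecting local symmetries by algebraic conditions on jets comes from Gromov's theory of rigid geometric structures \cite{Gromov}; related algebraic conditions on leaves are used in \cite{BU}. A stabilizer normalized by monodromy is central to \cite{MPT}. Allowing complex Betti coordinates and exploiting the translations in the monodromy group goes back to \cite{ACZ}. The existence of these translations (Proposition~\ref{PropAndre}) is due to Andr\'e \cite{Andre}; we include a proof.

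We use no result of \cite{Gao}. We also do not reprove the Zariski closedness of the degeneracy loci \cite[Theorem~1.8]{Gao}, a step of the original proof which our argument bypasses.

\subsection{Outline of the paper}
Conventions and the easy inequality in \eqref{EqFormula} are in \S\ref{SectionNotation}. In \S\ref{SectionComplex} we state the three classical results that we quote and construct $\beta$. Andr\'e's result is proved in \S\ref{SectionTranslations}. The core of the paper is \S\ref{SectionSymmetries}, which proves Theorem~\ref{ThmFiber} and can be read on its own. Theorem~\ref{ThmMain} is deduced in \S\ref{SectionCriterion}.

\section{Convention and notation}\label{SectionNotation}

\subsection{Finite coverings}
Open sets are taken in the usual topology unless we say Zariski. As in \cite{Gao}, abelian subschemes and torsion sections need only be defined over a finite covering of $S$. They amount to abelian subvarieties and torsion points of the geometric generic fiber. The variety $\mathfrak A_0$ is a point.

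Since the Betti map is real-analytic and $X^{\mathrm{sm}}$ is connected, the maximum in \eqref{EqRank} is independent of $\Delta$ and is attained on a dense open set. Hence Theorem~\ref{ThmMain} is unaffected if we shrink $S$, or if we replace $S$ by a finite \'etale covering and $X$ by a component of its preimage. We do so freely. In particular $S$ is smooth and quasi-projective, and $\cA$ carries a polarization and a level structure.

We say that $X$ \textbf{generates} $\cA$ if $\cA_X=\cA$. Equivalently, no multiple $[N]X$ with $N\ge1$ lies in a proper abelian subscheme.

\subsection{Abelian subschemes}
Over the universal covering $\wt S$, identify all the spaces $H_1(\cA_s,\Q)$ with one $\Q$-vector space $V$. The polarization gives a symplectic form $\psi$ on $V$. The isomorphism $V_\R\simeq\Lie\cA_s$ gives a complex structure $J_s$ on $V_\R$, real-analytic in $s$, which encodes the Hodge structure. A $\Q$-subspace $H\subseteq V$ is \textbf{Hodge at $s$} if $J_sH_\R=H_\R$. We use the same words and notation on any space mapping to $\wt S$. The next lemma is standard.

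\begin{lemma}\label{LemmaSubscheme}
After a finite \'etale covering of $S$, every $H$ which is Hodge on a non-empty open subset of $\wt S$ is the homology of an abelian subscheme.
\end{lemma}
\begin{proof}
By analytic continuation $H$ is Hodge everywhere. So the $\psi$-orthogonal projector onto $H$ belongs to the algebra of endomorphisms of $V$ commuting with every $J_s$. Monodromy acts on this algebra through a finite group, as it preserves a lattice and the positive definite Rosati form. On the covering that kills this action, $H$ is a subvariation of Hodge structure. It therefore comes from an abelian subscheme \cite[4.4.3]{DeligneII}.
\end{proof}

We assume from now on that this covering has been made.

\subsection{Modular map and quotients}
Write $b$ for a local lift of $b_\Delta|_{X^{\mathrm{sm}}}$ with values in $V_\R$. The universal abelian variety is uniformized by the product of the Siegel space with $V_\R$, and $\iota|_X$ lifts locally to $(J,b)$. Thus
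\begin{equation}\label{EqModular}
2\dim\iota(X)=\text{generic rank of }(J,b)\text{ on }X\ \ge\ r(X).
\end{equation}
In particular $\dim\iota(X)$ does not depend on the polarization or the level. Neither it nor $r(X)$ changes when $X$ is translated by a torsion section.

Let $\cB\subseteq\cA$ be an abelian subscheme with homology $H$. The Betti map of $\cA/\cB$, composed with $p_\cB$, is $b$ modulo $H_\R$. Hence
\begin{equation}\label{EqQuotient}
r(X)\le2g_\cB+r(p_\cB(X)),
\end{equation}
and equality holds if $H_\R\subseteq\im\rd b_x$ for all $x$ in a non-empty open subset of $X^{\mathrm{sm}}$.

\section{Gauss--Manin connection and complex Betti map}\label{SectionComplex}

This section extends $b$ to a holomorphic map of the kind considered in Theorem~\ref{ThmFiber}.

\subsection{The local system attached to $X$}
Let $X^\circ\subseteq X$ be a dense Zariski open subset which is smooth over $S$. For $x\in X^\circ$ above $s\in S$, put
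\[
E_{x,\Z}:=\{(w,m)\in\Lie\cA_s\times\Z:\ \exp(w)+mx=0\},\qquad\deg(w,m):=m.
\]
After tensoring with $\Q$ we get an extension of local systems on $X^\circ$,
\[
0\to V\to E\xrightarrow{\ \deg\ }\Q\to0 .
\]
Extend $(w,m)\mapsto w$ to a $\C$-linear map $\lambda_x\colon E_{x,\C}\to\Lie\cA_s$, and let $F_x$ be its kernel. Then $E_x$ is a mixed Hodge structure with $F^0=F_x$, an extension of $\Q(0)$ by $V$. It is the Hodge realization of the $1$-motive $[\Z\to\cA_s]$, $1\mapsto-x$; see \cite[\S10.1]{DeligneIII}.

The map $\lambda_x$ is bijective on $V_\R$, so
\begin{equation}\label{EqNoReal}
F_x\cap V_\R=0 .
\end{equation}
A branch of the logarithm gives a flat section $(-\log x,1)$ of $E$, and a branch of $b$ with $\lambda_x(b(x))=\log x$. Therefore
\begin{equation}\label{EqSection}
e(x):=(-\log x,1)+b(x)
\end{equation}
is the unique real vector of degree $1$ in $F_x$. It is single-valued and real-analytic on $X^\circ$.

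\subsection{Three classical results}
Let $Z\to X^\circ$ be a morphism from a smooth irreducible quasi-projective variety. Trivialize $E$ over $\wt Z$, and let $\Gamma_Z$ be its monodromy group.
\begin{enumerate}
\item[(GM)] \emph{Gauss--Manin connection.} The holomorphic bundle $E\otimes\mathcal O$ on $X^\circ$ has an algebraic structure for which the flat connection, the map $\deg$ and the subbundle $F$ are algebraic. See \cite[\S10.1]{DeligneIII} and \cite{AB}, or \cite[\S4.4]{ACZ} for the connection matrix.
\item[(SS)] \emph{Semisimplicity.} The $\Gamma_Z$-module $V$ is semisimple \cite[4.2.6]{DeligneII}.
\item[(FP)] \emph{Theorem of the fixed part.} At every point of $\wt Z$, the $\Gamma_Z$-invariants in $V$ and in $\Hom(E,V)$ are mixed Hodge substructures, and these structures do not depend on the point. See \cite[4.1.2]{DeligneII} for $V$, and \cite[4.19]{SZ}, \cite[\S\S4--5]{Andre} for the mixed case.
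\end{enumerate}

Put $V_Z:=\sum_{\gamma\in\Gamma_Z}(\gamma-1)V$. As $\Gamma_Z$ preserves $\psi$, this is the orthogonal of $V^{\Gamma_Z}$. The form $\psi$ is non-degenerate on Hodge substructures, so (FP) gives:
\begin{equation}\label{EqFixed}
V=V^{\Gamma_Z}\oplus V_Z;\qquad V_Z\text{ is Hodge on }\wt Z;\qquad V_Z=0\ \Rightarrow\ J\text{ is constant on }\wt Z.
\end{equation}

\subsection{The complex Betti map}\label{SubsectionBeta}
Let $n=2g$. The vectors of degree $1$ in $E\otimes\mathcal O$ form an affine bundle, on which we have two systems of coordinates. After shrinking $X^\circ$, an algebraic trivialization identifies it with $X^\circ\times\C^n$. On the other hand, the flat origin $(-\log x,1)$ identifies each fiber with $V_\C=\C^n$. Let $\Phi(x)\in\Aff_n$ be the multivalued change from algebraic to flat coordinates. Then $\Phi^{-1}\rd\Phi$ is the connection matrix, which is regular by (GM). Set
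\[
\beta(x,u):=\Phi(x)u .
\]

The Zariski closure of $e(X^\circ)$ in $X^\circ\times\C^n$ is irreducible, because $e$ is real-analytic and $X^\circ$ is connected. It is contained in $F$ by (GM). Since $\Phi^{-1}\rd\beta=\rd u+(\Phi^{-1}\rd\Phi)u$ is algebraic, this closure has a smooth dense Zariski open subset $Y$ such that $\beta|_Y$ has constant rank. From now on $\beta$ denotes the resulting map $\wt Y\to V_\C$.

We are now in the setting of Theorem~\ref{ThmFiber}, and $\Gamma_Y$ is the monodromy group of $E$ on $Y$, acting on the vectors of degree $1$. The morphism $Y\to X^\circ$ is dominant, and $e^{-1}(Y)$ is open and non-empty. Fix a ball $D\subseteq e^{-1}(Y)$ and a lift $e\colon D\to\wt Y$. By \eqref{EqSection}, the corresponding branch of $b$ on $D$ is $\beta\circ e$.

\begin{lemma}\label{LemmaReal}
For every $x\in D$ we have $V_\R\cap\im\rd\beta_{e(x)}\subseteq\im\rd b_x$.
\end{lemma}
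\begin{proof}
Let $\eta$ be a tangent vector to $Y$ at $e(x)$, and let $\eta_0$ be its projection to $X^\circ$. The vector $\eta-\rd e(\eta_0)$ is vertical and tangent to $F$. Applying $\rd\beta$ gives $\rd\beta(\eta)-\rd b(\eta_0)\in F_x\cap V_\C$. If $\rd\beta(\eta)$ is real, this difference vanishes by \eqref{EqNoReal}.
\end{proof}

\section{Translations in the monodromy group}\label{SectionTranslations}

Theorem~\ref{ThmFiber} is useful only when $T$ is large. Here we show that it is large for the variety $Y$ just constructed.

Let $G$ be the Zariski closure of $\Gamma_Y$. It is defined over $\Q$, so its translations come from a $\Gamma_Y$-stable $\Q$-subspace of $V$, which we also call $T$. The translation by $t$ acts on $E$ by $v\mapsto v+\deg(v)t$.

\begin{prop}[Andr\'e]\label{PropAndre}
If $X$ generates $\cA$, then $V_Y\subseteq T$.
\end{prop}
\begin{proof}
The group $G/T$ acts faithfully on $V$, so it is reductive by (SS). Hence its representation $E/T$ is semisimple. In particular $V_Y/(V_Y\cap T)$, a submodule of $E/T$, is also a quotient of $E$. By (SS) it embeds in $V_Y$. It therefore suffices to show that
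\[
\mathcal H:=\Hom_{\Gamma_Y}(E,V_Y)
\]
is zero, that is, that $E':=\bigcap_{\varphi\in\mathcal H}\ker\varphi$ is all of $E$.

Since $E/T$ is semisimple, there is an $e_0\in E$ of degree $1$ which is $\Gamma_Y$-invariant modulo $T$. Each $\varphi\in\mathcal H$ commutes with $G$, and translations act trivially on $V$. So $\varphi(e_0+t)=\varphi(e_0)$ for $t\in T$. It follows that $\varphi(e_0)\in V^{\Gamma_Y}\cap V_Y=0$. Thus $e_0\in E'$.

At every point of $\wt Y$, the space $\mathcal H$ is a mixed Hodge substructure of $\Hom(E,V)$, by (FP) and \eqref{EqFixed}. So $E'$, the kernel of the evaluation map $E\to\Hom(\mathcal H,V)$, is a mixed Hodge substructure of $E$. As $Y$ dominates $S$, Lemma~\ref{LemmaSubscheme} shows that $H:=E'\cap V$ is the homology of an abelian subscheme $\cB$.

Take a point of $\wt Y$, lying above $x\in X^\circ$ and $s\in S$. The surjection $\deg\colon E'\to\Q(0)$ is strict for the Hodge filtration, so $F_x\cap E'_\C$ contains a vector of degree $1$. This vector differs from $e_0$ by an element of $H_\C$. Hence $\lambda_x(e_0)\in\Lie\cB_s$. If $N\ge1$ is such that $Ne_0$ is integral, then
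\[
Nx=-\exp\lambda_x(Ne_0)\in\cB_s .
\]
As $Y$ dominates $X$, we get $[N]X\subseteq\cB$. By hypothesis $\cB=\cA$. So $E'$ contains both $V$ and $e_0$, and $E'=E$.
\end{proof}

\section{Affine symmetries and monodromy along a fiber}\label{SectionSymmetries}

We now prove Theorem~\ref{ThmFiber}, in the notation of \S\ref{SubsectionMonodromy}. Let $k$ be the rank of $\rd\beta$. By the constant rank theorem, each point of $\wt Y$ has a neighborhood which $\beta$ maps submersively onto a $k$-dimensional submanifold of $\C^n$.

\subsection{Infinitesimal symmetries}
Identify $\Lie\Aff_n$ with the affine vector fields on $\C^n$, and define
\[
\fk:=\{\xi\in\Lie\Aff_n:\ \xi(\beta(y))\in\im\rd\beta_y\text{ for all }y\in\wt Y\}.
\]
The spaces $\im\rd\beta_y$ form a holomorphic subbundle of $\wt Y\times\C^n$. So it is enough to check the condition for $y$ in a non-empty open set. Consider also the algebraic subgroup
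\[
K:=\{a\in\Aff_n:\ (a^\lin-1)(T+W)\subseteq W\}.
\]

\begin{lemma}\label{LemmaLie}
We have $\fk\subseteq\Lie K$. In other words, $\xi^\lin(T+W)\subseteq W$ for every $\xi\in\fk$.
\end{lemma}
\begin{proof}
By definition $W$ is the space of constant fields in $\fk$. Fields tangent to a submanifold are closed under the bracket, so $\fk$ is a Lie algebra. For $w\in W$, it thus contains the constant field $[w,\xi]=\xi^\lin w$.

Since $\beta(\delta y)=\rho(\delta)\beta(y)$, the space $\fk$ is stable under $\Gamma_Y$, and hence under its Zariski closure. For $t\in T$, it thus contains the constant field $\xi(\,\cdot+t)-\xi=\xi^\lin t$.
\end{proof}

\subsection{Zariski closedness of the symmetry locus}
Fix $y_0\in L$ and put $v=\beta(y_0)$. Let $M$ be the image under $\beta$ of a small neighborhood of $y_0$. We may take it to be a $k$-dimensional submanifold $M=f^{-1}(0)$ of an open set $O\subseteq\C^n$, with $f\colon O\to\C^{n-k}$ holomorphic. We consider all the ways of moving a germ of the image of $\beta$ onto the germ $(M,v)$:
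\[
\widehat\Sigma:=\{(y,a)\in\wt Y\times\Aff_n:\ a\beta(y)=v,\text{ and }a\beta(z)\in M\text{ for all $z$ near }y\}.
\]
Write $\bar y\in Y$ for the image of $y\in\wt Y$. The map
\[
q\colon\wt Y\times\Aff_n\to Y\times\Aff_n,\qquad(y,a)\mapsto(\bar y,a\Phi(y)),
\]
is a Galois covering, on which $\delta\in\pi_1(Y)$ acts by $(y,a)\mapsto(\delta y,a\rho(\delta)^{-1})$.

\begin{lemma}\label{LemmaClosed}
We have $\widehat\Sigma=q^{-1}(\Sigma)$ for a Zariski closed subset $\Sigma\subseteq Y\times\Aff_n$.
\end{lemma}
\begin{proof}
The claim is Zariski local on $Y$, so choose \'etale coordinates with derivations $\partial_i$. Regard $u$ and $\beta$ as vectors of length $n+1$ with last entry $1$. The operators $\nabla_i=\partial_i+\Phi^{-1}\partial_i\Phi$ have regular coefficients, and $\partial^I\beta=\Phi\,\nabla^Iu$ for each multi-index $I$. If $q(y,a)=(\bar y,p)$, then
\begin{equation}\label{EqJets}
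\partial^I(a\beta)(y)=p\cdot(\nabla^Iu)(\bar y),
\end{equation}
which is a regular function of $(\bar y,p)$.

The first condition defining $\widehat\Sigma$ reads $p\,u(\bar y)=v$. Given the first, the second says that all Taylor coefficients of $f\circ a\beta$ at $y$ vanish. By the chain rule, each of them is a polynomial in finitely many of the functions \eqref{EqJets}. The coefficients of this polynomial are constants, since they involve only derivatives of $f$ at the fixed point $v$. So $\widehat\Sigma$ is defined by the vanishing of regular functions of $(\bar y,p)$.
\end{proof}

\subsection{Proof of Theorem~\ref{ThmFiber}}
Let $L_0$ be a small connected neighborhood of $y_0$ in the complex manifold $L$. Then $L_0\times\{1\}\subseteq\widehat\Sigma$. The Zariski closure of $q(L_0\times\{1\})$ is irreducible, and it lies in $\Sigma$ by Lemma~\ref{LemmaClosed}. Let $Z$ be its smooth locus, with the projection $Z\to Y$.

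Choose a connected component $\widehat Z$ of $q^{-1}(Z)$ which meets $L_0\times\{1\}$, say at $(y_1,1)$. It is a complex manifold contained in $\widehat\Sigma$, and it contains a neighborhood of $(y_1,1)$ in $L_0\times\{1\}$. So (i) holds for the lift $\wt Z\to\widehat Z\to\wt Y$.

We claim that $a\in K$ for every $(y,a)\in\widehat Z$. Let $\tau\mapsto(y(\tau),a(\tau))$ be a holomorphic disc in $\widehat Z$ passing through $(y,a)$ at $\tau=0$. Choose a connected open neighborhood $U$ of $y$ such that $y(\tau)\in U$ and $a(\tau)\beta(U)\subseteq O$ for all small $\tau$. The function $f\circ a(\tau)\beta$ vanishes near $y(\tau)$, and hence on $U$. Thus
\[
a^{-1}a(\tau)\beta(z)\in a^{-1}M\qquad\text{for all $z\in U$ and all small }\tau.
\]
The manifold $a^{-1}M$ has dimension $k$ and contains $\beta(U)$, so its tangent space at $\beta(z)$ is $\im\rd\beta_z$. Differentiating at $\tau=0$ gives $a^{-1}a'(0)\in\fk$. By Lemma~\ref{LemmaLie}, the map
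\[
\widehat Z\to\Aff_n/K,\qquad(y,a)\mapsto aK,
\]
therefore has zero differential. As $\widehat Z$ is connected and contains $(y_1,1)$, the claim follows.

If $\delta\in\pi_1(Y)$ comes from $\pi_1(Z)$, it preserves $\widehat Z$. Then $(\delta y_1,\rho(\delta)^{-1})\in\widehat Z$, and so $\rho(\delta)\in K$. This proves (ii). \qed

\section{Criterion for the generic rank}\label{SectionCriterion}

We return to $X\subseteq\cA$. It remains to extract one abelian subscheme from Theorem~\ref{ThmFiber} and to argue by induction.

\subsection{Construction of an abelian subscheme}

\begin{prop}\label{PropKey}
Suppose that $X$ generates $\cA$ and that $r(X)<2\dim\iota(X)$. Then there is an abelian subscheme $\cB\ne0$ with $r(X)=2g_\cB+r(p_\cB(X))$.
\end{prop}
\begin{proof}
Let $Y$, $\beta$ and $e\colon D\to\wt Y$ be as in \S\ref{SubsectionBeta}. Choose $x_0\in D$ such that:
\begin{enumerate}
\item[(a)] the maps $b$ and $(J,b)$ both have their generic rank at $x_0$;
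\item[(b)] every $\Q$-subspace of $V$ which is Hodge at $x_0$ is the homology of an abelian subscheme.
\end{enumerate}
Such a point exists by Baire's theorem. Indeed, (a) holds on a dense open set. There are countably many $\Q$-subspaces, and one that does not come from an abelian subscheme is Hodge only on a closed nowhere dense subset of $D$. This follows from Lemma~\ref{LemmaSubscheme}, because $X^\circ\to S$ is open.

Let $L$ be the connected component through $e(x_0)$ of the fiber of $\beta$. Near $x_0$, the fiber of $b$ is a manifold with tangent space $\ker\rd b_{x_0}$, and $e$ maps it into $L$. By (a), \eqref{EqModular} and the hypothesis, $\rd J$ does not vanish on $\ker\rd b_{x_0}$. So $J$ is not constant on $L$. Being real-analytic, it is not constant on any non-empty open subset of $L$.

Let $Z$ be given by Theorem~\ref{ThmFiber}. By part (i) and \eqref{EqFixed}, the subspace $V_Z$ is non-zero and is Hodge on a non-empty open subset of $L$. By analytic continuation it is Hodge on all of $L$, in particular at $x_0$. By (b), it is the homology of an abelian subscheme $\cB\neq0$.

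We have $V=V^{\Gamma_Y}+T$ by \eqref{EqFixed} and Proposition~\ref{PropAndre}. Since $\Gamma_Z\subseteq\Gamma_Y$, part (ii) of Theorem~\ref{ThmFiber} yields
\[
V_Z=\sum_{\gamma\in\Gamma_Z}(\gamma^\lin-1)T\subseteq W .
\]
By Lemma~\ref{LemmaReal}, $(V_Z)_\R\subseteq\im\rd b_x$ for every $x\in D$. So equality holds in \eqref{EqQuotient}.
\end{proof}

\subsection{Proof of Theorem~\ref{ThmMain}}
After translating by a torsion section and replacing $\cA$ by $\cA_X$, we may assume that $X$ generates $\cA$. For every $\cB$, combine \eqref{EqQuotient} with \eqref{EqModular} for $p_\cB(X)$ to get
\[
r(X)\le2g_\cB+2\dim(\iota_{/\cB}\circ p_\cB)(X).
\]
We show by induction on $g$ that equality holds for some $\cB$.

If $r(X)=2\dim\iota(X)$, take $\cB=0$. This covers the case $g=0$. Otherwise Proposition~\ref{PropKey} gives $\cB_1\ne0$ with $r(X)=2g_{\cB_1}+r(p_{\cB_1}(X))$. The subvariety $p_{\cB_1}(X)$ generates $\cA/\cB_1$, whose relative dimension is less than $g$. By induction there is an abelian subscheme $\cB/\cB_1$ of $\cA/\cB_1$ such that
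\[
r(p_{\cB_1}(X))=2(g_\cB-g_{\cB_1})+2\dim(\iota_{/\cB}\circ p_\cB)(X).
\]
Adding $2g_{\cB_1}$ gives the desired equality, and \eqref{EqFormula} is proved. \qed

\end{document}
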